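\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{W^{s,p}_0(\Omega)}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Exact multiplicity for the fractional logistic equation]{The logistic equation for the fractional $p$-Laplacian: arbitrary open sets and exact multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive solutions of $(-\Delta)_p^s u=\lambda u^{q-1}-u^{r-1}$ under Dirichlet conditions. We first extend the existence, uniqueness and bifurcation theorem of Iannizzotto, Mosconi and Papageorgiou to every bounded open set, every $p>1$ and all $1<q<r<\infty$. We then count the solutions when $q>p$ is close to $p$, on a class of sets containing all bounded Lipschitz domains. For $p=2$ there are exactly zero, one or two solutions according as $\lambda$ is below, at or above a threshold $\lambda_*$. For every $p>1$ there are exactly two solutions for all $\lambda>\lambda_*+C(q-p)^3$. The main tool is an oscillation estimate for the quotient of two solutions, which takes the place of linearization.
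\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
In this paper we ask how many solutions the following problem has:
\[(P_\lambda)\qquad\begin{cases}
\fpl u=\lambda u^{q-1}-u^{r-1} & \text{in $\Omega$}\\
u>0 & \text{in $\Omega$}\\
u=0 & \text{in $\Omega^c$.}
\end{cases}\]
The set $\Omega\subset\R^N$ ($N\ge2$) is nonempty, bounded and open, $s\in(0,1)$, $p>1$, $1<q<r<\infty$, and $\lambda>0$. The fractional $p$-Laplacian is formally given by
\[\fpl u(x)=2\,{\rm P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+ps}}\,dy.\]
Solutions are the steady states of a population with logistic growth and long range dispersal. The problem is called subdiffusive if $q<p$, equidiffusive if $q=p$, and superdiffusive if $q>p$.
\vskip2pt
\noindent
For local operators, the superdiffusive problem has no solution below a threshold value of $\lambda$ and at least two above it, see for instance \cite{IP}. Exact counts are available in special situations, such as intervals \cite{TY}, balls \cite{OS}, or large values of the parameter \cite{CS,D1}. They rest on ordinary differential equations or on the linearized equation. In general the number of solutions of such problems depends on the shape of the domain \cite{D2}.
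\vskip2pt
\noindent
Problem $(P_\lambda)$ was studied by Iannizzotto, Mosconi and Papageorgiou \cite{IMP} for $C^{1,1}$ domains, $p\ge2$, $ps<N$, and $r<Np/(N-ps)$. They proved uniqueness for $q\le p$. For $q>p$ they found a threshold $\lambda_*$ with no solution below it, at least one at $\lambda_*$, and at least two above it. Their proof uses weighted H\"older regularity up to the boundary \cite{IMS2} and the equivalence of Sobolev and H\"older minimizers \cite{IMS3}. The boundary regularity theorem has since been extended to $1<p<2$, still on $C^{1,1}$ domains \cite{IM}. For related logistic problems see \cite{AGS}, and for the present state of comparison principles see \cite{YZ}.
\vskip2pt
\noindent
Upper bounds on the number of solutions of superlinear fractional problems are much scarcer. For $p=2$, Dieb, Ianni and Salda\~na \cite{DIS} proved uniqueness for Lane-Emden problems with an almost linear power; later developments are reviewed in \cite{DMIS}. We know of no upper bound for $(P_\lambda)$ with $q>p$, even for $p=2$ in a ball.
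\vskip2pt
\noindent
Our first result removes all the restrictions of \cite{IMP} listed above. Let $\hat\lambda_1$ be the first Dirichlet eigenvalue of $\fpl$ in $\Omega$, and let $w\in\X$ be the torsion function, i.e., the solution of $\fpl w=1$ in $\Omega$. We write $v\ll u$ if $u-v\ge cw$ for some $c>0$. We say that $u_n\to u$ \emph{strongly} if $u_n\to u$ in $\X$ and $(u_n-u)/w\to0$ in $L^\infty(\Omega)$. On a $C^{1,1}$ domain $w$ is comparable to ${\rm dist}(\cdot,\Omega^c)^s$, so these are the strict order and the convergence used in \cite{IMP}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be any bounded open set, $s\in(0,1)$, $p>1$, and $1<q<r<\infty$.
\begin{itemize}
\item[$(a)$] If $q<p$, then $(P_\lambda)$ has exactly one solution $u_\lambda$ for each $\lambda>0$, and $u_\lambda\to0$ strongly as $\lambda\to0^+$.
\item[$(b)$] If $q=p$, then $(P_\lambda)$ is solvable if and only if $\lambda>\hat\lambda_1$. The solution $u_\lambda$ is unique, and $u_\lambda\to0$ strongly as $\lambda\to\hat\lambda_1^+$.
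\item[$(c)$] If $q>p$, there is $\lambda_*>0$ such that $(P_\lambda)$ is solvable if and only if $\lambda\ge\lambda_*$. It then has a largest solution $u_\lambda$, and $u_\lambda\to u_*:=u_{\lambda_*}$ strongly as $\lambda\to\lambda_*^+$. For $\lambda>\lambda_*$ there is a second solution $v_\lambda\ll u_\lambda$.
\end{itemize}
In each case $0\ll u_\mu\ll u_\lambda$ whenever $\mu<\lambda$ and $(P_\mu)$ is solvable.
\end{theorem}

\noindent
Our main result turns the lower bounds in $(c)$ into an exact count. It requires an interior corkscrew condition, which every bounded Lipschitz domain satisfies:
\begin{itemize}
\item[${\bf C}$] there is $\sigma\in(0,1)$ such that $\Omega\cap B_\rho(x)$ contains a ball of radius $\sigma\rho$ for all $x\in\Omega$ and $0<\rho\le\diam\Omega$.
\end{itemize}

\begin{theorem}\label{exact}
Let $\Omega$ be a bounded open set satisfying ${\bf C}$, $s\in(0,1)$, and $1<p<r<\infty$. There exist $\delta\in(0,r-p)$ and $C>0$, depending only on $N,s,p,r,\Omega$, such that the following hold for all $q\in(p,p+\delta)$.
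\begin{itemize}
\item[$(i)$] For every $\lambda>\lambda_*+C(q-p)^3$, problem $(P_\lambda)$ has exactly two solutions $v_\lambda\ll u_\lambda$, and $\hat\lambda_1\le\lambda\|v_\lambda\|_\infty^{q-p}\le C$.
\item[$(ii)$] If $p=2$, then $(P_{\lambda_*})$ has exactly one solution, and $(P_\lambda)$ has exactly two for every $\lambda>\lambda_*$. Both converge strongly to $u_*$ as $\lambda\to\lambda_*^+$.
\end{itemize}
\end{theorem}

\noindent
The number $\delta$ does not depend on $\lambda$, and no symmetry or convexity is assumed. Example \ref{three} shows that ${\bf C}$ cannot be omitted, and that for any given $q\in(p,r)$ three solutions occur on a suitable smooth open set. For $p\ne2$ we do not determine the exact number of solutions in the interval $[\lambda_*,\lambda_*+C(q-p)^3]$.
\vskip2pt
\noindent
Our comparison results all come from Lemma \ref{touch}, in which the interaction between a level set and its complement is retained, as in \cite{CCV,Co}. The idea of using this interaction to compare $u$ with $\eta v$, $\eta>1$, is taken from \cite{IMP}. Comparability with the torsion function was obtained in \cite{A} on Wiener regular sets; for $p=2$ see also \cite{AT,BKK}. Two further consequences are the key to our theorems. Proposition \ref{locmin} produces local minimizers without any regularity theory. Theorem \ref{osc} is a counterpart for $\fpl$ of Birkhoff's contraction principle \cite{B}. It controls the small solutions, while the large ones are handled by a Picone inequality with remainder.
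\vskip4pt
\noindent
{\bf Structure of the paper:} Section \ref{sec2} contains the general tools. Theorem \ref{main} is proved in Section \ref{sec3} for $q\le p$ and in Section \ref{sec4} for $q>p$. Theorem \ref{exact} is proved in Section \ref{sec5}.
\vskip4pt
\noindent
{\bf Notation:} We write $a^{p-1}=|a|^{p-2}a$ and $a^+=\max\{a,0\}$ for $a\in\R$. The measure of a set is $|E|$ and its complement is $E^c$. For a ball $B$, $tB$ is the concentric ball with $t$ times the radius. Pointwise relations hold almost everywhere, and $\sup$, $\inf$, $\osc$ are essential. The norm of $L^\nu(\Omega)$ is $\|\cdot\|_\nu$. The positive constants $c,C$ may vary from line to line.

\section{Preliminaries}\label{sec2}

\noindent
For $u,\varphi\in W^{s,p}(\R^N)$ set
\[\langle\fpl u,\varphi\rangle=\iint_{\R^N\times\R^N}\frac{(u(x)-u(y))^{p-1}(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy,\qquad\|u\|^p=\langle\fpl u,u\rangle.\]
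If $U$ is bounded and open, $W^{s,p}_0(U)$ consists of the functions of $W^{s,p}(\R^N)$ that vanish in $U^c$. Equations and inequalities in $U$ are tested with its nonnegative elements, and $U=\Omega$ unless otherwise stated.

With the norm $\|\cdot\|$, the space $\X$ is a closed subspace of the analogous space on a ball. Hence it is uniformly convex and embeds compactly in $L^\nu(\Omega)$ for $1\le\nu<p_s^*$, where $p_s^*=Np/(N-ps)$ if $ps<N$ and $p_s^*=\infty$ otherwise \cite{DPV}. Uniform convexity gives the $(S)_+$-property: if $u_n\rightharpoonup u$ and $\langle\fpl u_n,u_n-u\rangle\to0$, then $u_n\to u$ in $\X$. We have $\hat\lambda_1=\inf_{u\ne0}\|u\|^p/\|u\|_p^p>0$. By \cite[Lemma 6.1]{DPV},
\begin{equation}\label{ker}
\int_{E^c}\frac{dy}{|x-y|^{N+ps}}\ge c(N,s,p)\,|E|^{-ps/N}\qquad\text{for }x\in\R^N,\ 0<|E|<\infty.
\end{equation}
We use regularity theory only on balls, in the following form (see \cite{FP,IMS1,DQ}).

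\begin{proposition}\label{ball}
The torsion function of a ball is continuous in $\R^N$. The first eigenvalue $\mu_1$ of the unit ball has an eigenfunction which is continuous in $\R^N$ and positive at every point of the ball.
\end{proposition}

\noindent
By translation and scaling, each ball $B$ of radius $\rho$ carries a function $\phi_B\in W^{s,p}_0(B)$ with
\[\fpl\phi_B=\mu_1\rho^{-ps}\phi_B^{p-1}\ \text{ in }B,\qquad 0\le\phi_B\le\max\phi_B=1,\qquad\phi_B\ge c(N,s,p)>0\ \text{ in }\tfrac12B.\]

\subsection{Comparison principles}

The next lemma is a weak substitute for evaluating the operator at a contact point.

\begin{lemma}\label{touch}
Let $U$ be bounded and open, $u,v\in W^{s,p}(\R^N)$, $k\ge0$, and $h\in L^\infty(U)$. Assume that $\fpl u-\fpl v\le h$ in $U$ and $u\le v+k$ in $U^c$. Set
\[D=\{u>v+k\},\qquad J(x,y)=(u(x)-u(y))^{p-1}-(v(x)-v(y))^{p-1}.\]
Then $J>0$ in $D\times D^c$. If $|D|>0$, then for all $x$ in a subset of $D$ of positive measure
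\[2\int_{D^c}\frac{J(x,y)}{|x-y|^{N+ps}}\,dy\le h(x).\]
\end{lemma}
\begin{proof}
The sign of $J(x,y)$ is that of $(u-v)(x)-(u-v)(y)$. So the test function $\varphi=(u-v-k)^+\in W^{s,p}_0(U)$ satisfies $J(x,y)(\varphi(x)-\varphi(y))\ge0$. Discarding the integral over $D\times D$, we get
\[2\int_D\varphi(x)\int_{D^c}\frac{J(x,y)}{|x-y|^{N+ps}}\,dy\,dx\le\int_Dh\varphi\,dx.\]
Since $\varphi>0$ in $D$, the claim follows.
\end{proof}

\noindent
In particular, if $h\le0$ in $D$, then $|D|=0$. We call this \emph{weak comparison}. Next take $v=0$, keep only $y\in\Omega^c$, and use \eqref{ker}. Applied to $\pm u$, this gives
\begin{equation}\label{linf}
\|u\|_\infty^{p-1}\le C\|h\|_\infty\qquad\text{if }u\in\X,\ \fpl u=h\in L^\infty(\Omega).
\end{equation}
Thus $w$ is bounded. By weak comparison, $w\ge0$ and
\begin{equation}\label{wlow}
w\ge(\rho^{ps}/\mu_1)^{1/(p-1)}\phi_B\qquad\text{for every ball $B\subset\Omega$ of radius $\rho$.}
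\end{equation}
Also, $w$ lies below the torsion function of the smallest ball centered at $0$ that contains $\Omega$. The boundary of this ball meets $\overline\Omega$, so Proposition \ref{ball} yields
\begin{equation}\label{winf}
w>0\ \text{ in }\Omega,\qquad\inf_\Omega w=0.
\end{equation}

\begin{lemma}\label{gap}
Given $L,\tau>0$, there is $\gamma=\gamma(N,s,p,\Omega,L,\tau)>0$ with the following properties. Let $u,v\in\X$ and $h\in L^\infty(\Omega)$ satisfy $|u|\le L$ and $\fpl u-\fpl v\le h$.
\begin{itemize}
\item[$(i)$] If $|\{v-u\ge\tau\}|\ge\tau$ and $h\le\gamma$ in $\{u>v\}$, then $u\le v$.
\item[$(ii)$] If $h\le K$ and $|\{u-v>2\tau\}|>0$, then $|\{u-v>\tau\}|\ge\gamma K^{-N/(ps)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m=\min_{|a|\le2L}\big(a^{p-1}-(a-\tau)^{p-1}\big)>0$. Then $J(x,y)\ge m$ whenever $(u-v)(x)-(u-v)(y)\ge\tau$. If the conclusion of $(i)$ fails, Lemma \ref{touch} with $k=0$ gives $\gamma\ge2m\tau(\diam\Omega)^{-N-ps}$, which is false for small $\gamma$. In $(ii)$, Lemma \ref{touch} with $k=2\tau$ and \eqref{ker} give $K\ge cm|\{u-v>\tau\}|^{-ps/N}$.
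\end{proof}

\begin{lemma}\label{cpt}
If $u_n\in\X$ and $(\fpl u_n)$ is bounded in $L^\infty(\Omega)$, then a subsequence of $(u_n)$ converges in $\X$ and in $L^\infty(\Omega)$.
\end{lemma}
\begin{proof}
The sequence is bounded in $\X$, and in $L^\infty(\Omega)$ by \eqref{linf}. A subsequence converges weakly and in $L^p(\Omega)$, hence in $\X$ by the $(S)_+$-property. It is Cauchy in measure, so it is Cauchy in $L^\infty(\Omega)$ by Lemma \ref{gap}$(ii)$.
\end{proof}

\begin{lemma}\label{har}
Let $U$ be bounded and open, $u\in W^{s,p}_0(U)$ with $0\le u\le1$, and $0\le v\in W^{s,p}(\R^N)$. Assume that, for some $K,\tau,\kappa>0$,
\[\fpl u\le K\ \text{ and }\ \fpl v\ge0\ \text{ in }U,\qquad\int_{\{v\ge\tau\}}\frac{dy}{|x-y|^{N+ps}}\ge\kappa\ \text{ for }x\in U.\]
Then $u\le\eta v$, where $\eta=2\tau^{-1}(1+K/\kappa)^{1/(p-1)}$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{touch} to $u$ and $\eta v$, with $k=0$. Since $\eta\tau\ge1$, we have $\{v\ge\tau\}\subset D^c$. If $x\in D$ and $v(y)\ge\tau$, then $u(x)-u(y)\ge-1$ and $\eta v(x)-\eta v(y)\le1-\eta\tau$. Hence $J(x,y)\ge(\eta\tau-1)^{p-1}-1\ge K/\kappa$. So $|D|>0$ would imply $2K\le K$.
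\end{proof}

\noindent
Taking $u=w/\|w\|_\infty$, and using weak comparison for the upper bound, we obtain
\begin{equation}\label{comp}
v\in\X\setminus\{0\},\quad0\le\fpl v\le K\quad\Longrightarrow\quad c\,w\le v\le K^{1/(p-1)}w\ \text{ for some }c=c(v)>0.
\end{equation}

Now let $f:\Omega\times\R\to\R$ be a bounded Carath\'eodory function, uniformly continuous in the second variable with a modulus independent of $x$. The functional
\[\Phi(u)=\frac{\|u\|^p}{p}-\int_\Omega\int_0^{u(x)}f(x,t)\,dt\,dx\]
is $C^1$, coercive and sequentially weakly lower semicontinuous on $\X$. By the $(S)_+$-property it satisfies the Palais-Smale condition. The next proof starts from a constrained minimization, as in \cite{BN}, but the constraint is one-sided and no regularity estimate is needed.

\begin{proposition}\label{locmin}
Let $\underline u\in\X\cap L^\infty(\Omega)$ satisfy $\fpl\underline u\le f(x,\underline u)$, and let $u_0$ minimize $\Phi$ over $\{u\ge\underline u\}$. If $u_0\ne\underline u$, there is $\rho>0$ such that $\Phi(u)\ge\Phi(u_0)$ for all $u\in\X$ with $\|u-u_0\|_p\le\rho$. The condition $u_0\neq\underline u$ holds whenever $\underline u$ is not a critical point of $\Phi$.
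\end{proposition}
\begin{proof}
Let $u_n$ minimize $\Phi$ over the closed convex set $\{u:\|(u_0-u)^+\|_p\le1/n\}$. This set is stable under addition of nonnegative functions, so $\fpl u_n\ge f(x,u_n)$. Hence
\[\fpl\underline u-\fpl u_n\le h_n:=f(x,\underline u)-f(x,u_n),\]
and $(h_n)$ is uniformly bounded. Since $(\underline u-u_n)^+\le(u_0-u_n)^+\to0$ in measure, Lemma \ref{gap}$(ii)$ gives $\|(\underline u-u_n)^+\|_\infty\to0$. Therefore $h_n\le o(1)$ uniformly in $\{\underline u>u_n\}$.

Choose $\tau>0$ with $|\{u_0-\underline u\ge2\tau\}|\ge2\tau$. For large $n$ we have $|\{u_n-\underline u\ge\tau\}|\ge\tau$, so $u_n\ge\underline u$ by Lemma \ref{gap}$(i)$. Then $\Phi(u_n)\ge\Phi(u_0)$, and we can take $\rho=1/n$. The last assertion holds because $\fpl u_0\ge f(x,u_0)$.
\end{proof}

\subsection{The quotient of two positive solutions}

The following is Picone's inequality \cite{BF} with a remainder term. Remainders of this kind appear in \cite{FS,F}. We prove the version we need.

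\begin{lemma}\label{pic}
Let $u,v\in\X$ be positive in $\Omega$, with $\Gamma^{-1}\le\omega:=v/u\le\Gamma$. Assume $\fpl u=Gu^{p-1}$ and $\fpl v=Hv^{p-1}$, with bounded right-hand sides. Then, with $c=c(p,\Gamma)>0$,
\[\int_\Omega(H-G)v^p\,dx\ge c\,\mathcal E_u(\omega),\]
where
\[\mathcal E_u(\omega)=\iint_{\Omega\times\Omega}\frac{\big((u(x)-u(y))^+\big)^{p-1}u(y)\,|\omega(x)-\omega(y)|^2}{|x-y|^{N+ps}}\,dx\,dy\ge0.\]
\end{lemma}
\begin{proof}
Set $\omega=1$ in $\Omega^c$ and $\varphi=u\omega^p$. Then $\varphi\in\X$, because $(a,b)\mapsto b^p/a^{p-1}$ is Lipschitz on the cone $\{0\le b\le\Gamma a\}$. The left-hand side equals $\|v\|^p-\langle\fpl u,\varphi\rangle$. This is the integral against $|x-y|^{-N-ps}$ of the symmetric function
\[P(x,y)=|v(x)-v(y)|^p-(u(x)-u(y))^{p-1}(\varphi(x)-\varphi(y)).\]
Suppose $d=u(x)-u(y)\ge0$, and write $a=\omega(x)$, $b=\omega(y)$. Then
\[v(x)-v(y)=da+u(y)(a-b),\qquad\varphi(x)-\varphi(y)=da^p+u(y)(a^p-b^p).\]
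By convexity $|v(x)-v(y)|^p\ge(da)^p+p(da)^{p-1}u(y)(a-b)$. Hence
\[P(x,y)\ge d^{p-1}u(y)\big[b^p-a^p-pa^{p-1}(b-a)\big]\ge c\,d^{p-1}u(y)|a-b|^2.\qedhere\]
\end{proof}

\noindent
The next estimate is linear in $G_1-G_2$ for every $p>1$, despite the degeneracy of the operator.

\begin{theorem}\label{osc}
Let $\Gamma\ge1$. For $i=1,2$, let $z_i\in\X$ and $G_i\in L^\infty(\Omega)$ satisfy $\Gamma^{-1}w\le z_i\le\Gamma w$ and $\fpl z_i=G_iz_i^{p-1}$. Then
\[\osc_\Omega\,\log\frac{z_1}{z_2}\le C\|G_1-G_2\|_\infty,\qquad C=C(N,s,p,\Omega,\Gamma).\]
\end{theorem}
\begin{proof}
By \eqref{winf} there are $t_1,t_2,t_3>0$, with $t_{j+1}\le t_j/(4\Gamma^2)$, such that the sets $E_j=\{t_j\le w\le2t_j\}$ have positive measure. They depend only on $w$ and $\Gamma$. Put $\tau=t_3/(4\Gamma)$. Then $z_2\ge\tau$ in each $E_j$, and the values of $z_2$ in two different sets $E_j$ differ by at least $2\tau$. So any real number is at distance at least $\tau$ from the values of $z_2$ in two of the three sets. Consequently, for any $x,x'\in\Omega$ there is $j$ such that
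\begin{equation}\label{sep}
|z_2(x)-z_2(y)|\ge\tau\quad\text{and}\quad|z_2(x')-z_2(y)|\ge\tau\qquad\text{for }y\in E_j.
\end{equation}
We also note that, for each $L>1$,
\begin{equation}\label{quot}
\frac{(a+t)^{p-1}-a^{p-1}}{t}\ge c(p,L)>0\qquad\text{if }L^{-1}\le|a|\le L,\ 0<|t|\le L.
\end{equation}
Indeed, the quotient extends to $t=0$ as a positive continuous function on a compact set.

Let $\omega=z_1/z_2\in[\Gamma^{-2},\Gamma^2]$. Take $\eta<\sup\omega$ and $\eta'>\inf\omega$, and let $o(1)$ refer to the limit $\eta\to\sup\omega$, $\eta'\to\inf\omega$. In $\{\omega>\eta\}$ we have
\[\fpl z_1-\fpl(\eta z_2)=(G_1-G_2)z_1^{p-1}+G_2z_2^{p-1}(\omega^{p-1}-\eta^{p-1})\le C\|G_1-G_2\|_\infty+o(1).\]
The same bound holds for $\fpl(\eta'z_2)-\fpl z_1$ in $\{\omega<\eta'\}$. Apply Lemma \ref{touch} with $k=0$ to the pairs $(z_1,\eta z_2)$ and $(\eta'z_2,z_1)$, and call the integrands' numerators $J$ and $J'$. We obtain points $x\in\{\omega>\eta\}$ and $x'\in\{\omega<\eta'\}$. Fix $j$ as in \eqref{sep}.

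If $y\in E_j$ and $\omega(y)\le\eta$, then
\[z_1(x)-z_1(y)\ge\eta(z_2(x)-z_2(y))+(\eta-\omega(y))z_2(y),\]
so $J(x,y)\ge c(\eta-\omega(y))$ by \eqref{sep} and \eqref{quot}. If $y\in E_j$ and $\omega(y)\ge\eta'$, then
\[z_1(x')-z_1(y)\le\eta'(z_2(x')-z_2(y))-(\omega(y)-\eta')z_2(y),\]
so $J'(x',y)\ge c(\omega(y)-\eta')$. The kernel is bounded below on $\Omega\times\Omega$. Adding the two inequalities from Lemma \ref{touch} therefore gives
\[(\eta-\eta')|E_j|\le\int_{E_j}\big[(\eta-\omega)^++(\omega-\eta')^+\big]dy\le C\|G_1-G_2\|_\infty+o(1).\]
In the limit $\osc\omega\le C\|G_1-G_2\|_\infty$. Finally, $\osc\log\omega\le\Gamma^2\osc\omega$.
\end{proof}

\subsection{The maximal solution}

A \emph{solution} of $(P_\lambda)$ is a nonnegative $u\in\X\setminus\{0\}$, with $u^{r-1}\in L^1(\Omega)$, that satisfies the equation against all test functions in $\X\cap L^\infty(\Omega)$. Set
\[m_\lambda=\lambda^{1/(r-q)},\qquad f_\lambda(t)=\big(\lambda(t^+)^{q-1}-(t^+)^{r-1}\big)^+.\]
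The function $f_\lambda$ is continuous and supported in $[0,m_\lambda]$. It is nondecreasing in $\lambda$ and depends continuously on $\lambda\ge0$ in the uniform norm. Let $\Phi_\lambda$ be the corresponding functional.

Testing with $\min\{(u-m_\lambda)^+,1\}$ shows that every solution satisfies $u\le m_\lambda$, and hence $\fpl u=f_\lambda(u)$. A \emph{subsolution} is a nonnegative $u\in\X$ with $\fpl u\le f_\lambda(u)$. Weak comparison with $v=0$, $k=m_\lambda$ shows that subsolutions are also bounded by $m_\lambda$. Thus the solutions are exactly the nonzero critical points of $\Phi_\lambda$. By \eqref{comp} each of them is comparable to $w$, and so is positive in $\Omega$.

\begin{lemma}\label{max}
For each $\lambda>0$ there is a largest subsolution $u_\lambda$. It is either zero or a solution, and it is nondecreasing in $\lambda$. Moreover:
\begin{itemize}
\item[$(i)$] every subsolution $v\ne u_\lambda$ satisfies $v\ll u_\lambda$;
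\item[$(ii)$] if $\lambda_n\to\lambda\ge0$ and $v_n$ solves $(P_{\lambda_n})$, then a subsequence of $(v_n)$ converges strongly to some $v\ge0$ with $\fpl v=f_\lambda(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g(t)=\min\{t^+,m_\lambda\}^{r-1}$. For measurable $v:\Omega\to[0,m_\lambda]$, let $T_\lambda v\in\X$ be the solution $u$ of
\begin{equation}\label{iter}
\fpl u+g(u)=\lambda v^{q-1},
\end{equation}
obtained by strictly convex minimization. By weak comparison, $T_\lambda$ preserves order, $0\le T_\lambda v\le m_\lambda$, and $v\le T_\lambda v$ for every subsolution $v$. So the iterates $T_\lambda^nm_\lambda$ decrease and stay above every subsolution. By Lemma \ref{cpt} their limit $u_\lambda$ satisfies $\fpl u_\lambda=f_\lambda(u_\lambda)$. Monotonicity in $\lambda$ follows from that of $f_\lambda$.

$(i)$ For $\eta>1$ we have $\fpl(\eta v)-\fpl u_\lambda\le\eta^{p-1}f_\lambda(v)-f_\lambda(u_\lambda)$. In $\{\eta v>u_\lambda\}$ we have $v\le u_\lambda<\eta v$, so there the right-hand side tends to $0$ uniformly as $\eta\to1$. Also, $|\{u_\lambda-\eta v\ge\tau\}|\ge\tau$ for some $\tau>0$ and all $\eta$ near $1$. Lemma \ref{gap}$(i)$ gives $\eta v\le u_\lambda$ for some $\eta>1$. Hence $u_\lambda-v\ge(1-\eta^{-1})u_\lambda\ge cw$.

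$(ii)$ By Lemma \ref{cpt} we may assume $v_n\to v$ in $\X$ and in $L^\infty(\Omega)$, and then $\fpl v=f_\lambda(v)$. If $v=0$, then $0\le v_n/w\le\|f_{\lambda_n}(v_n)\|_\infty^{1/(p-1)}\to0$. If $v\ne0$, fix $\eta>1$. In $\{v_n>\eta v\}$ we have $v_n\le\eta(\eta-1)^{-1}\|v_n-v\|_\infty$, so $f_{\lambda_n}(v_n)\to0$ uniformly there. Lemma \ref{gap}$(i)$ gives $v_n\le\eta v$ for large $n$. In the same way $v\le\eta v_n$ for large $n$. Thus eventually $|v_n-v|\le(\eta-1)v\le C(\eta-1)w$.
\end{proof}

\noindent
A solution of $(P_\mu)$ is a subsolution, but not a solution, of $(P_\lambda)$ for every $\lambda>\mu$. So $(P_\lambda)$ is solvable too, and $0\ll u_\mu\ll u_\lambda$. This proves the last assertion of Theorem \ref{main}.

\section{The subdiffusive and equidiffusive cases}\label{sec3}

\noindent
In this section $q\le p$. We do not assume $r>p$.

\begin{proof}[Proof of Theorem \ref{main} $(a)$, $(b)$]
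For bounded $\varphi\in\X$ with $\varphi\ge0$, and $t>0$, we have
\begin{equation}\label{en}
\Phi_\lambda(t\varphi)\le\frac{t^p}{p}\|\varphi\|^p-\frac{\lambda t^q}{q}\|\varphi\|_q^q+\frac{t^r}{r}\|\varphi\|_r^r.
\end{equation}
If $q<p$, take $\varphi=w$. If $q=p$ and $\lambda>\hat\lambda_1$, choose by truncation a bounded $\varphi\ge0$ with $\|\varphi\|^p<\lambda\|\varphi\|_p^p$. In both cases \eqref{en} is negative for small $t$, so a global minimizer of $\Phi_\lambda$ is a solution. Conversely, if $q=p$ and $u$ is a solution, then $\|u\|^p<\lambda\|u\|_p^p$, so $\lambda>\hat\lambda_1$.

The function $G(t)=t^{q-p}(\lambda-t^{r-q})$ is strictly decreasing in $(0,m_\lambda]$. Any solution $v$ satisfies $v\le u_\lambda$, while Lemma \ref{pic} gives $\int_\Omega(G(u_\lambda)-G(v))u_\lambda^p\,dx\ge0$. Hence $v=u_\lambda$.

Finally, $\fpl v=f_\lambda(v)$ has only the zero solution when $\lambda=0$, and when $q=p$ and $\lambda=\hat\lambda_1$. The convergence statements thus follow from Lemma \ref{max}$(ii)$.
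\end{proof}

\section{The superdiffusive case}\label{sec4}

\noindent
From now on $p<q<r$. Testing $(P_\lambda)$ with a solution $u$, we find
\begin{equation}\label{low}
\hat\lambda_1\le\lambda\|u\|_\infty^{q-p}\le\lambda m_\lambda^{q-p}.
\end{equation}
We construct the second solution in a form that will also be used in Section \ref{sec5}.

\begin{lemma}\label{two}
Let $\bar u$ solve $(P_\lambda)$, and let $\underline u\le\bar u$ be a nonzero subsolution which is not a solution. Then $(P_\lambda)$ has a solution $v\le\bar u$ with $v\ne\bar u$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the functional associated with $f(x,t)=f_\lambda(\min\{t,\bar u(x)\})$. By weak comparison its critical points lie between $0$ and $\bar u$, so the nonzero ones solve $(P_\lambda)$. By Proposition \ref{locmin}, a minimizer $u_0$ of $\Phi$ over $\{u\ge\underline u\}$ is a local minimizer in $\X$. Clearly $u_0\neq0$.

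Fix $\nu\in(p,\min\{q,p_s^*\})$. Since $0\le f(x,t)\le C(t^+)^{\nu-1}$, we have $\Phi(u)\ge\|u\|^p/p-C\|u\|^\nu$. So $0$ is a local minimizer as well. A $C^1$ functional with the Palais-Smale property and two local minimizers has a third critical point \cite{PS}. Thus $\Phi$ has two nonzero critical points, and one of them differs from $\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(c)$]
Inequality \eqref{en}, valid for all exponents, gives $\Phi_\lambda(w)<0$ for large $\lambda$, so $(P_\lambda)$ is then solvable. Let $\lambda_*$ be the infimum of the values for which it is solvable. Then $\lambda_*>0$ by \eqref{low}, and $(P_\lambda)$ is solvable for all $\lambda>\lambda_*$.

By monotonicity and Lemma \ref{max}$(ii)$, as $\lambda\to\lambda_*^+$ the functions $u_\lambda$ converge strongly to some $v\ge u_{\lambda_*}$ with $\fpl v=f_{\lambda_*}(v)$. Maximality gives $v=u_{\lambda_*}$, and \eqref{low} gives $v\ne0$. For $\lambda>\lambda_*$, Lemma \ref{two} with $\underline u=u_*$ and $\bar u=u_\lambda$ provides a second solution $v_\lambda$. By Lemma \ref{max}$(i)$, $v_\lambda\ll u_\lambda$.
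\end{proof}

\section{Exact multiplicity}\label{sec5}

\noindent
In this section $\Omega$ satisfies ${\bf C}$. We set
\[\eps=q-p,\qquad\theta=\frac{q-p}{r-p},\]
and always assume $\eps\le1$ and $\theta\le1/2$. Unless otherwise stated, all constants depend only on $N,s,p,r,\Omega$. This includes those implicit in $O(\cdot)$ and in the phrase ``$\eps$ small''. In particular, they do not depend on $q$ or $\lambda$.

To a solution $u$ of $(P_\lambda)$ we attach
\[M=\|u\|_\infty,\qquad z=u/M,\qquad\alpha=\lambda M^{\eps},\qquad\beta=M^{r-p},\qquad G=\alpha z^\eps-\beta z^{r-p}.\]
For a solution $u_i$ we write $M_i$, $z_i$, and so on. By \eqref{low} and $M\le m_\lambda$,
\begin{equation}\label{norm}
\fpl z=Gz^{p-1},\qquad0\le G\le\alpha,\qquad\alpha\ge\max\{\hat\lambda_1,\beta\},\qquad\alpha=\lambda\beta^\theta.
\end{equation}
We begin with estimates valid for all solutions. The natural length scale is $\ell=\alpha^{-1/(ps)}$.

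\begin{lemma}\label{apr}
Let $\nu=N/(ps(p-1))$. There are $c,\tau,R,\alpha_0>0$ such that, for $\eps$ small, every solution satisfies:
\begin{itemize}
\item[$(i)$] $c\,\alpha^{-\nu}w\le z\le\alpha^{1/(p-1)}w$;
\item[$(ii)$] $\alpha\le\max\{\alpha_0,2\beta\}$;
\item[$(iii)$] $|\{z\ge\tau\}\cap B_{2R\ell}(x)|\ge c\,\ell^N$ for all $x\in\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemma \ref{gap}$(ii)$, applied to $z$ and $0$, gives
\begin{equation}\label{third}
|\{z>1/3\}|\ge c\,\ell^N.
\end{equation}
The lower bound in $(i)$ follows from Lemma \ref{har} with $u=w/\|w\|_\infty$, $v=z$, $\kappa=c\ell^N$, and from $\alpha\ge\hat\lambda_1$. The upper bound is contained in \eqref{comp}.

Next we use a sweeping argument, as in \cite{CS}. We claim that there is $\tau\in(0,1/3]$ such that, for any ball $B\subset\Omega$ of radius $\rho$ and any $m>0$,
\begin{equation}\label{sweep}
z\ge m\ \text{ in }B,\quad\alpha m^\eps>2\mu_1\rho^{-ps}\qquad\Longrightarrow\qquad\alpha\le2\beta,\quad z\ge\tau\ \text{ in }\tfrac12B.
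\end{equation}
Let $t_1=(\alpha/(2\beta))^{1/(r-q)}$, and let $t_0\in[m,1]$ be the largest number with $t_0\phi_B\le z$. Suppose $t_0<t_1$. Choose $t\in(t_0,t_1)$ with $2\mu_1\rho^{-ps}t^{p-1}\le\alpha m^\eps t_0^{p-1}$. In $\{t\phi_B>z\}$ we have $z<t_1$, and hence
\[Gz^{p-1}\ge\frac\alpha2z^{q-1}\ge\frac\alpha2m^\eps(t_0\phi_B)^{p-1}\ge\mu_1\rho^{-ps}(t\phi_B)^{p-1}.\]
Weak comparison in $B$ gives $t\phi_B\le z$, a contradiction. So $t_1\le t_0\le1$, which means $\alpha\le2\beta$ and $z\ge t_1\phi_B$. Since $t_1\ge2^{-2/(r-p)}$, the claim follows.

Fix $x\in\Omega$ and put $\rho_k=2^{-k}\diam\Omega$. By ${\bf C}$ there are balls $B^k$ of radius $\sigma\rho_k/2$ with $2B^k\subset\Omega\cap B_{\rho_k}(x)$. Suppose that $z\ge\tau$ in $\frac12B^k$. Apply Lemma \ref{har} with $U=2B^{k+1}$, $u=\phi_U$, $v=z$, $K=C\rho_k^{-ps}$, and $\kappa=c\rho_k^{-ps}$. It gives $z\ge m_0$ in $B^{k+1}$, for a constant $m_0\in(0,1)$ independent of $k$ and $x$. Since $\alpha m_0^\eps\ge m_0\ell^{-ps}$, there is a constant $R$ such that \eqref{sweep} applies to $B^{k+1}$ whenever $\rho_{k+1}\ge R\ell$. In that case $z\ge\tau$ in $\frac12B^{k+1}$.

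To start the induction, note that $(i)$ and \eqref{wlow} give $z\ge m:=c\alpha^{-\nu}$ in $B^0$, with $c\le1$. If $\eps\nu\le1/2$ and $\alpha\ge1$, then $\alpha m^\eps\ge c\sqrt\alpha$. So there is $\alpha_0\ge1$ such that, for $\alpha>\alpha_0$, \eqref{sweep} applies to $B^0$ and $\rho_0\ge R\ell$. This proves $(ii)$. It also proves $(iii)$ for $\alpha>\alpha_0$, by taking $k$ with $R\ell\le\rho_k<2R\ell$. For $\alpha\le\alpha_0$, $(iii)$ follows from \eqref{third} once $R$ is enlarged so that $R\alpha_0^{-1/(ps)}\ge\diam\Omega$.
\end{proof}

\noindent
The next lemma shows that all solutions other than the maximal one are small, uniformly in $\lambda$.

\begin{lemma}\label{large}
For every $b>0$ there is $\delta_b>0$ such that, if $\eps<\delta_b$, any solution of $(P_\lambda)$ with $\beta\ge b$ equals $u_\lambda$.
\end{lemma}
\begin{proof}
In this proof constants may also depend on $b$. Let $u$ be such a solution. By Lemma \ref{apr}$(ii)$ we have $\beta\le\alpha\le C\beta$. The function $Z=u_\lambda/M$ satisfies
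\[z\le Z\le(\alpha/\beta)^{1/(r-q)}\le C,\qquad\fpl Z=(\alpha Z^\eps-\beta Z^{r-p})Z^{p-1}\le C\alpha.\]
By Lemma \ref{apr}$(iii)$, Lemma \ref{har} applies to $Z/\|Z\|_\infty$ and $z$ with $K=C\alpha$ and $\kappa=c\ell^{-ps}=c\alpha$. Hence $1\le\omega:=Z/z\le C$. Put $\xi=\omega-1$. Adding the inequalities of Lemma \ref{pic} for $(z,Z)$ and for $(Z,z)$, we get
\[c\,\mathcal E_z(\omega)\le\int_\Omega\big[\alpha z^\eps(\omega^\eps-1)-\beta z^{r-p}(\omega^{r-p}-1)\big](\omega^p-1)z^p\,dx.\]
Since $\omega^\eps-1\le\eps\xi$ and $z\le1$, it follows that
\begin{equation}\label{S}
S:=\mathcal E_z(\omega)+\alpha\int_\Omega z^r\xi^2\,dx\le C\eps\alpha\int_\Omega z\,\xi^2\,dx<\infty.
\end{equation}

We now bound the last integral in terms of $S$. Let $F=\{y\in\Omega:z(y)\le\tau/2\}$. Outside $F$ we have $z\le Cz^r$. For $y\in F$ and $x\in\{z\ge\tau\}\cap B_{2R\ell}(y)$ we have $z(x)-z(y)\ge\tau/2$, so
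\begin{align*}
z(y)\xi(y)^2&\le2z(y)|\omega(x)-\omega(y)|^2+2\xi(x)^2\\
&\le C\ell^{N+ps}\,\frac{(z(x)-z(y))^{p-1}z(y)|\omega(x)-\omega(y)|^2}{|x-y|^{N+ps}}+Cz(x)^r\xi(x)^2.
\end{align*}
Integrate over all such pairs $(x,y)$ and use Lemma \ref{apr}$(iii)$:
\[\ell^N\int_Fz\,\xi^2\,dy\le C\ell^{N+ps}\mathcal E_z(\omega)+C\ell^N\int_\Omega z^r\xi^2\,dx.\]
As $\ell^{-ps}=\alpha$, we obtain $\alpha\int_\Omega z\xi^2\,dx\le CS$. Then \eqref{S} reads $S\le C\eps S$. For $\eps$ small this forces $\xi=0$.
\end{proof}

\noindent
A small solution is determined by its maximum, and depends on it in a Lipschitz way.

\begin{lemma}\label{small}
There is $\beta_0>0$ such that the following holds for $\eps$ small. Let $u_1,u_2$ be solutions, possibly for different values of $\lambda$, with $\beta_1,\beta_2\le\beta_0$. Put $Q_i=\|z_i\|_r^r/\|z_i\|_q^q$. Then $\alpha_i\le\alpha_0$, $c\le Q_i\le1$, and
\begin{gather}
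\|\log(z_1/z_2)\|_\infty\le C|\beta_1-\beta_2|,\label{lip}\\
|\alpha_1-\alpha_2-Q_2(\beta_1-\beta_2)|\le C(\eps+\beta_1+\beta_2)|\beta_1-\beta_2|.\label{slope}
\end{gather}
If $u_1\ne u_2$, then $\beta_1\ne\beta_2$ and $c\le(\alpha_1-\alpha_2)/(\beta_1-\beta_2)\le2$.
\end{lemma}
\begin{proof}
Take $\beta_0\le\alpha_0/2$. Lemma \ref{apr} gives $\alpha_i\le\alpha_0$ and $cw\le z_i\le Cw$. Hence $\|z_i\|_q^q\ge\|z_i\|_r^r\ge c$ and $c\le Q_i\le1$.

Let $d=\|\log(z_1/z_2)\|_\infty$ and $\kappa=\eps+\beta_1+\beta_2$. Since $z_i\le1$, we have $|z_1^a-z_2^a|\le ad$ for all $a>0$. Therefore $|Q_1-Q_2|\le Cd$ and, for both $j=1$ and $j=2$,
\begin{equation}\label{GG}
G_1-G_2=(\alpha_1-\alpha_2)z_j^\eps-(\beta_1-\beta_2)z_j^{r-p}+O(\kappa d).
\end{equation}
By Lemma \ref{pic},
\[\int_\Omega(G_1-G_2)z_2^p\,dx\le0\le\int_\Omega(G_1-G_2)z_1^p\,dx.\]
Inserting \eqref{GG}, we find
\begin{equation}\label{QQ}
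Q_1(\beta_1-\beta_2)-C\kappa d\le\alpha_1-\alpha_2\le Q_2(\beta_1-\beta_2)+C\kappa d.
\end{equation}
By \eqref{GG} and \eqref{QQ}, $\|G_1-G_2\|_\infty\le2|\beta_1-\beta_2|+C\kappa d$.

Since $\|z_1\|_\infty=\|z_2\|_\infty$, we have $\inf(z_1/z_2)\le1\le\sup(z_1/z_2)$, so $d\le\osc\log(z_1/z_2)$. Theorem \ref{osc} now gives $d\le C|\beta_1-\beta_2|+C\kappa d$. For $\beta_0$ and $\eps$ small the last term is absorbed, which proves \eqref{lip}. Then \eqref{slope} follows from \eqref{QQ}, because $|Q_1-Q_2|\le Cd\le C\kappa$. The last assertion follows from \eqref{lip} and \eqref{slope}, after reducing $\beta_0$ and $\eps$ once more.
\end{proof}

\noindent
By \eqref{slope}, $\alpha$ is an almost affine function of $\beta$. For fixed $\lambda$, on the other hand, $\alpha=\lambda\beta^\theta$ is strictly concave. This leaves very little room for three solutions.

\begin{lemma}\label{fold}
Let $\eps$ be small, and suppose that $(P_\lambda)$ has three distinct solutions $u_1,u_2,u_3=u_\lambda$, labelled so that $\beta_1\le\beta_2$. Then $\lambda\le\lambda_*+C\eps^3$. Moreover $\beta_1<\beta_2<\beta_3\le C\eps$, and
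\begin{equation}\label{tang}
\frac{\beta_i}{\beta_2}=1+O(\eps)\quad(i=1,3),\qquad\frac{\theta\alpha_2}{\beta_2}=Q_2+O(\eps).
\end{equation}
\end{lemma}
\begin{proof}
Since $u_2\ll u_3$, we have $\beta_2<\beta_3$. Assume for the moment that $\beta_2\le\beta_0$. Then $\beta_1<\beta_2$ by Lemma \ref{small}, and the concavity of $\beta\mapsto\lambda\beta^\theta$ gives
\begin{equation}\label{conc}
\frac{\alpha_3-\alpha_2}{\beta_3-\beta_2}\le\frac{\theta\alpha_2}{\beta_2}\le\frac{\alpha_2-\alpha_1}{\beta_2-\beta_1}.
\end{equation}
The last quotient is at most $2$, so $\beta_2\ge c\eps$.

We claim that $t=\beta_3/\beta_2$ is bounded. Since $\beta_3\le\alpha_3$ and $\eps^{-\theta}\le C$,
\[\alpha_3=\alpha_2t^\theta\le\alpha_0\Big(\frac{\alpha_3}{c\eps}\Big)^\theta\le C\alpha_3^\theta.\]
So $\alpha_3\le C$, and $cw\le z_3\le Cw$ by Lemma \ref{apr}$(i)$. Hence $\omega=u_3/u_2$ satisfies $1\le\omega^{r-p}\le Ct$. As $y^\theta-1\le2\theta\sqrt y$ for $y\ge1$, we get $\omega^\eps-1\le C\eps\sqrt t$. By Lemma \ref{pic},
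\begin{align*}
0\le\int_\Omega(G_3-G_2)z_3^p\,dx&=\int_\Omega\big[\alpha_2z_2^\eps(\omega^\eps-1)-\beta_3z_3^{r-p}+\beta_2z_2^{r-p}\big]z_3^p\,dx\\
&\le C\eps\sqrt t-c\beta_2t+C\beta_2.
\end{align*}
Dividing by $\beta_2\ge c\eps$, we obtain $t\le C_0$ for a constant $C_0>1$.

Now apply Lemma \ref{large} with $b=\beta_0/C_0$. For $\eps$ small it gives $\beta_2<b$. So the provisional assumption does hold, and moreover $\beta_3\le\beta_0$. By Lemma \ref{small} the first quotient in \eqref{conc} is at least $c$. Thus $\beta_2\le C\eps$ and $\beta_3\le C\eps$. By \eqref{slope}, both outer terms in \eqref{conc} equal $Q_2+O(\eps)$. This proves the second relation in \eqref{tang}.

Let $\tilde u$ be any solution of $(P_{\tilde\lambda})$ with $\tilde\lambda\le\lambda$. Then $\tilde u\le u_3$, so $y=\tilde\beta/\beta_2\in(0,C_0]$. By \eqref{slope},
\[\tilde\alpha-\alpha_2=\Big(\frac{\theta\alpha_2}{\beta_2}+O(\eps)\Big)(\tilde\beta-\beta_2).\]
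Dividing by $\alpha_2$ gives $(\tilde\lambda/\lambda)y^\theta=1+\theta(y-1)+O(\eps^2|y-1|)$. By Taylor's formula, $1+\theta(y-1)-y^\theta\ge c\eps|y-1|^2$ on $(0,C_0]$. Therefore
\[0\le\Big(1-\frac{\tilde\lambda}{\lambda}\Big)y^\theta\le C\eps^2|y-1|-c\eps|y-1|^2.\]
This gives first $|y-1|\le C\eps$, and then $1-\tilde\lambda/\lambda\le C\eps^3$. The choices $\tilde u=u_1,u_3$ complete the proof of \eqref{tang}. The choice $\tilde u=u_*$ gives $\lambda-\lambda_*\le C\eps^3$, because $\lambda=\alpha_2\beta_2^{-\theta}\le C$.
\end{proof}

\noindent
When the operator is linear, the situation described by \eqref{tang} cannot occur.

\begin{lemma}\label{lin}
If $p=2$ and $\eps$ is small, then $(P_\lambda)$ has at most two solutions for every $\lambda>0$.
\end{lemma}
\begin{proof}
Otherwise, take $u_1,u_2,u_3$ as in Lemma \ref{fold}. For $i<j$ we have $M_j/M_i=1+O(\eps)$ and $\beta_j-\beta_i\le C\eps(M_j-M_i)/M_i$. By \eqref{lip}, uniformly in $\Omega$,
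\begin{equation}\label{diff}
u_j-u_i=(M_j-M_i)z_j+M_i(z_j-z_i)=(M_j-M_i)z_2\,(1+O(\eps)).
\end{equation}
In particular $u_1<u_2<u_3$. Let $f(t)=\lambda t^{q-1}-t^{r-1}$. Since the operator is linear and symmetric,
\[\int_\Omega\big[(f(u_3)-f(u_2))(u_2-u_1)-(f(u_2)-f(u_1))(u_3-u_2)\big]dx=0.\]
By the mean value theorem for divided differences, the integrand equals
\[\tfrac12f''(\zeta)(u_3-u_1)(u_3-u_2)(u_2-u_1),\qquad u_1<\zeta<u_3.\]
Here $\zeta=M_2z_2(1+O(\eps))$ and $f''(\zeta)=(q-1)\eps\lambda\zeta^{q-3}-(r-1)(r-2)\zeta^{r-3}$. Using \eqref{diff} and $q-1=1+\eps$, we obtain
\[\eps\alpha_2\|z_2\|_q^q=(r-1)(r-2)\beta_2\|z_2\|_r^r\,(1+O(\eps)).\]
That is, $\theta\alpha_2/\beta_2=(r-1)Q_2+O(\eps)$. Together with \eqref{tang} this gives $(r-2)Q_2=O(\eps)$. Since $Q_2\ge c$, this is false for $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The count in $(i)$ follows from Theorem \ref{main}$(c)$ and Lemma \ref{fold}. By Lemma \ref{large} the solution $v_\lambda$ has $\beta\le\beta_0$. So $\hat\lambda_1\le\alpha\le\alpha_0$, which is the stated estimate.

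Let $p=2$. Theorem \ref{main}$(c)$ and Lemma \ref{lin} give exactly two solutions for each $\lambda>\lambda_*$. Suppose that $(P_{\lambda_*})$ has a solution $v\ne u_*$. For $\lambda>\lambda_*$, let $\bar u$ minimize $\Phi_\lambda$ over $\{u\ge v\}$. It solves $(P_\lambda)$ by Proposition \ref{locmin}, and Lemma \ref{two} gives another solution below it. As there are only two solutions, $\bar u=u_\lambda$.

Note that $\Phi_\lambda\to\Phi_{\lambda_*}$ uniformly on $\X$ as $\lambda\to\lambda_*$. Letting $\lambda\to\lambda_*^+$, we see that $u_*$ minimizes $\Phi_{\lambda_*}$ over $\{u\ge v\}$. Since $u_*\ne v$, Proposition \ref{locmin} shows that $u_*$ minimizes $\Phi_{\lambda_*}$ over $\{\|u-u_*\|_2\le2\rho\}$ for some $\rho>0$. We take $\rho$ so small that this set contains neither $0$ nor $v$.

Let $\lambda_n\to\lambda_*^-$, and let $u_n$ minimize $\Phi_{\lambda_n}$ over $\{\|u-u_*\|_2\le\rho\}$. Since $(P_{\lambda_n})$ has no solution, $\|u_n-u_*\|_2=\rho$. The sequence $(u_n)$ is bounded in $\X$, and any weak limit point $u$ satisfies $\|u-u_*\|_2=\rho$ and $\Phi_{\lambda_*}(u)\le\Phi_{\lambda_*}(u_*)$. So $u$ is a local minimizer of $\Phi_{\lambda_*}$, and hence a third solution of $(P_{\lambda_*})$. This contradicts Lemma \ref{lin}.

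Thus $u_*$ is the only solution of $(P_{\lambda_*})$. By Lemma \ref{max}$(ii)$ and \eqref{low}, $v_\lambda\to u_*$ strongly as $\lambda\to\lambda_*^+$.
\end{proof}

\noindent
The following example, in the spirit of \cite{D2}, shows the role of the hypotheses.

\begin{example}\label{three}
For $k\ge4$, let $B^k$ be the ball of radius $\rho_k=4^{-k}$ centered at $x_k=(3+2^{-k},0,\dots,0)$. For a nonempty set $I$ of such indices, let $\Omega=B_1(0)\cup\bigcup_{k\in I}B^k$. Fix any $p<q<r$. Let $\mu$ be the threshold of the unit ball and $V$ a solution of $(P_\mu)$ in that ball. Put $a_k=\rho_k^{-ps/(r-p)}$ and $\lambda_k=\mu a_k^{r-q}$. We claim that there is $k_0$, independent of $I$, such that $(P_{\lambda_k})$ has at least three solutions in $\Omega$ whenever $k\in I$ and $k\ge k_0$.

Each ball is at positive distance from the rest of $\Omega$, so test functions can be split accordingly. Hence $V$ and $V_k=a_kV((\cdot-x_k)/\rho_k)$ are subsolutions of $(P_{\lambda_k})$ in $\Omega$. They are not solutions, since they vanish on part of $\Omega$. For $0<\tau<\|V\|_\infty$, set $v_0=\tau a_k$ in $B^k$ and $v_0=m_{\lambda_k}=m_\mu a_k$ in $\Omega\setminus B^k$.

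Let $u=T_{\lambda_k}v_0$, and test \eqref{iter} with $\varphi=(u-\tau a_k)^+\chi_{B^k}$. Pairs in $B^k\times B^k$ give a nonnegative contribution. Moreover $u\le m_\mu a_k$, and $u(y)=0$ for $\rho_k<|y-x_k|<2^{-k-2}$. After division by $a_k^{p-1}\rho_k^{-ps}=a_k^{r-1}$ we get
\[\big(c\tau^{p-1}-C2^{-kps}\big)\int_\Omega\varphi\,dx\le\mu\tau^{q-1}\int_\Omega\varphi\,dx,\]
with $c,C$ depending only on $N,s,p,q,r$. Choosing first $\tau$ small and then $k$ large, we find $\varphi=0$. So $T_{\lambda_k}v_0\le v_0$, and the iterates of $v_0$ decrease to a solution $\bar u$ with $V\le\bar u\le v_0$. It is not the maximal solution, since it does not lie above $V_k$. Lemma \ref{two} gives a third solution below $\bar u$.

With $I=\{k\}$ we obtain, for any given $q\in(p,r)$, a union of two balls with three solutions. Hence $\delta$ in Theorem \ref{exact}$(ii)$ must depend on $\Omega$. With $I=\{4,5,\dots\}$ we obtain a single bounded open set on which, for every $q\in(p,r)$, there are three solutions along a sequence $\lambda_k\to\infty$. Hence ${\bf C}$ cannot be omitted, for any $p>1$.
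\end{example}

\begin{remark}
The same arguments show that, for any bounded open $\Omega$ and any $p>1$, the Lane-Emden equation $\fpl u=u^{q-1}$ has at most one bounded positive solution in $\X$ when $q-p>0$ is small. Indeed, $z=u/M$ satisfies $\fpl z=\alpha z^{q-1}$ with $\alpha=M^\eps$, which corresponds to $\beta=0$. In the proof of \eqref{sweep} we then have $t_1=\infty$, so the hypothesis of \eqref{sweep} can never hold. Applied to one fixed ball, this gives $\alpha\le\alpha_0$ without using ${\bf C}$. The proof of Lemma \ref{small} then yields $z_1=z_2$ and $\alpha_1=\alpha_2$ for any two solutions. For $p=2$ and smooth domains this uniqueness result is due to \cite{DIS}. See \cite{BL} for least energy solutions of the local $p$-Laplace equation.
\end{remark}

\end{document}
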